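# Gravitational stability of the noncommutative black hole and its remnant in de Rham–Gabadadze–Tolley like massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The noncommutative black hole of dRGT-like massive gravity has been reported to leave a stable remnant, on the evidence of its heat capacity and of a test scalar field. We study its stability when the metric, the Stückelberg fields and the Gaussian source are all perturbed. We first determine the horizons and the remnant mass for all graviton couplings $c_1,c_2$. We then reduce the axial and polar perturbations to explicit quadratic Lagrangians, valid for every multipole. For $c_1,c_2>0$, the case studied so far, every black hole has an exponentially growing dipole mode, the remnant included. For $c_1=0$ and $c_2\le0$, every black hole is stable in both parity sectors. When the constant graviton term in the metric is at most $1/25$ in magnitude, these are the only stable couplings. A second stable family, with a cosmological horizon, exists at larger negative coupling. All results are analytic.

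## I. Introduction

The de Rham–Gabadadze–Tolley (dRGT) potential [1] gives the graviton a mass without the Boulware–Deser ghost. Vegh [2] combined it with a reference metric supported on two spatial directions. The spherical black holes of this model were obtained by Cai et al. [3] and Ghosh et al. [4], and Eslam Panah et al. [5] discussed remnants. The graviton mass adds a constant and a linear term to the metric function.

Nicolini, Smailagic and Spallucci [6] modelled spacetime noncommutativity by spreading a point mass into a Gaussian. The resulting black hole has a minimal mass, at which its temperature vanishes. Bhar, Gogoi and Ponglertsakul [7] placed this source in dRGT-like gravity. For sample positive couplings they found zero, one or two horizons, positive heat capacity near the minimal mass, and damped WKB frequencies for a test scalar. They concluded that the remnant is stable.

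Quasinormal mode studies of these geometries have mostly used test fields [7–10]. Gravitational modes of the Gaussian black hole were computed in general relativity in Refs. [11]. A recent axial analysis of regular black holes [12] stresses that the matter model must be specified, and leaves the polar sector open. Gravitational perturbations in massive gravity have been analysed for nondegenerate reference metrics [13]. The closest results to ours concern planar anti-de Sitter branes. There Vegh [2] found a "wall of stability", and Davison [14] identified it with a change of sign of the momentum relaxation rate. Alberte and Khmelnitsky [15] traced it to a ghost, using perturbations independent of the brane coordinates. Our dipole instability is the spherical counterpart of that effect. We know of no treatment of all multipoles and both parities for the spherical solution.

In this work we give such a treatment. Let $m$ be the graviton mass and $C>0$ the scale of the reference metric, and put

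$$\gamma=\tfrac12m^2Cc_1,\qquad \varepsilon=m^2C^2c_2,\qquad a=1+\varepsilon .$$

Table I states the main result. It holds for every noncommutative parameter $\theta$ and every black hole mass, including the remnant. We exclude only the tuned case in which $\gamma\neq0$ and $\varepsilon+\gamma r_H=0$, with $r_H$ the horizon radius. This can occur only for $c_1c_2<0$.

**Table I.** Linear stability of the black hole exterior.

| | $\gamma>0$ | $\gamma=0$ | $\gamma<0$ |
|---|---|---|---|
| $\varepsilon>0$ | unstable | unstable | unstable |
| $-\frac1{25}\le\varepsilon\le0$ | unstable | **stable** | unstable |
| $-\frac12<\varepsilon<-\frac1{25}$ | unstable | **stable** | criterion (19) |
| $-1<\varepsilon\le-\frac12$ | unstable | **stable** | **stable** |
| $\varepsilon\le-1$ | unstable | no black hole | no black hole |

The paper is organized as follows. Section II sets out the action. Section III classifies the horizons and gives the remnant mass. Section IV derives the perturbation equations and proves Table I. Section V discusses the consequences.

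## II. Action and field equations in massive gravity

With $G=c=1$, the gravitational Lagrangian is $(R+m^2c_1\mathcal U_1+m^2c_2\mathcal U_2)/16\pi$, where

$$\mathcal U_1=[\mathcal K],\qquad \mathcal U_2=[\mathcal K]^2-[\mathcal K^2],\qquad \mathcal K=\sqrt{g^{-1}f}.$$

This convention gives the background values $\mathcal U_1=2C/r$ and $\mathcal U_2=2C^2/r^2$ used in [7]. The reference metric $f$ is $C^2$ times the pullback of the unit sphere metric $q_{AB}$ by a Stückelberg map $\phi_1$. It has rank two, so $\mathcal U_3$ and $\mathcal U_4$ vanish identically.

For any map $\phi$ from spacetime to the sphere, let $\lambda_1^2,\lambda_2^2$ be the eigenvalues of $g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi^Cq_{CB}$, and let $\sigma=\lambda_1\lambda_2$. The mass term then equals $-2\varrho_1$, where

$$\varrho_1=-\gamma(\lambda_1+\lambda_2)-\varepsilon\lambda_1\lambda_2\tag{1}$$

is evaluated on $\phi_1$.

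The source in [6, 7] is an anisotropic fluid with $p_r=-\rho$. Its standard dynamical realization is a fluid of strings [16]. This is described by a second map $\phi_2$, with density $\rho(\sigma)$ and pressures $p_r=-\rho$, $p_t=\sigma\,d\rho/d\sigma-\rho$. We take

$$\varrho_2=8\pi\rho=\frac{8\pi M}{(4\pi\theta)^{3/2}}\,e^{-1/(4\theta\sigma)},\qquad 
\mathcal I=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R-2\varrho_1-2\varrho_2).\tag{2}$$

On the background $ds^2=-h\,dt^2+dr^2/h+r^2q_{AB}d\vartheta^Ad\vartheta^B$, both maps are $\phi_i^A=\vartheta^A$, so $\sigma=r^{-2}$. Equation (2) then reproduces the density and both pressures of [7]. Define $s_i=d\varrho_i/d\sigma$ along $\lambda_1=\lambda_2$. The field equations are

$$(rh)'=1-r^2(\varrho_1+\varrho_2),\qquad \tfrac12r^2h''+1-h=s_1+s_2 .\tag{3}$$

## III. Black hole model

With $X=r^2/4\theta$, the solution of [7] is

$$h=a+\gamma r-2MF,\qquad F=\frac Pr,\qquad P=\operatorname{erf}\sqrt X-2\sqrt{X/\pi}\,e^{-X}.\tag{4}$$

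Let $n=rP'/P$. Then

$$s_1=-(\varepsilon+\gamma r),\qquad s_2=2MFnX>0,\qquad rs_2'=-2(X-2)s_2 .\tag{5}$$

### A. Horizons of the black hole

The series of the incomplete gamma function gives

$$\frac3n=\sum_{j\ge0}\frac{X^j}{(5/2)_j},\tag{6}$$

so $n$ decreases strictly from $3$ to $0$. At $X=9/4$ the first six terms sum to less than $2.93$, and a geometric series of ratio $0.3$ bounds the rest by $0.02$. Hence

$$n\le1\quad\Longrightarrow\quad X>9/4 .\tag{7}$$

Differentiation gives $F''=2P(1-nX)/r^3$. By (6), $1/(nX)$ is strictly convex in $X$ and diverges at both ends. It is below $1$ at $X=9/4$. Thus $F''$ has exactly two zeros $r_-<r_+$, with sign pattern $+,-,+$. Also $n(r_+)=1/X_+<1/2$.

A horizon at radius $r$ requires $M=\mathcal M(r)\equiv(a+\gamma r)/2F$. We have $\mathcal M'=G/2F^2$, where

$$G=\frac P{r^2}\big[(a+\gamma r)(1-n)+\gamma r\big],\qquad G'=-(a+\gamma r)F'',\qquad G(0)=0.\tag{8}$$

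Wherever $a+\gamma r>0$, the function $G$ therefore falls up to $r_-$, rises up to $r_+$, and falls afterwards. There are four cases.

1. **$a\ge0$ and $\gamma\ge0$, not both zero.** Since $G(\infty)=0$, $G$ has exactly one positive zero $r_0$, and it lies in $(r_-,r_+)$. The function $\mathcal M$ diverges at both ends. There are zero, one or two horizons according as $M$ is below, at or above $M_0=\mathcal M(r_0)$.

2. **$a>0$ and $\gamma<0$.** Now $G<0$ at the endpoint $r=a/|\gamma|$. So $G$ changes sign if and only if
$$\frac{|\gamma|}a<\frac{X_+-1}{(2X_+-1)\,r_+},\tag{9}$$
which is the condition $G(r_+)>0$. In that case $G$ has two zeros $r_0<r_+<r_N$, and black holes exist for $M_0\le M<\mathcal M(r_N)$. They have an inner horizon, an event horizon and a cosmological horizon $r_c>r_N$. The first two merge at $M_0$. If (9) fails, there is no black hole.

3. **$a<0$ and $\gamma>0$.** Here $h(0)<0<h(\infty)$. There is a black hole for every $M>0$, and so no minimal mass.

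4. **$a\le0$ and $\gamma\le0$.** Here $h<0$ for all $r>0$.

By the exterior we mean $(r_H,r_c)$ if $\gamma<0$. Otherwise we mean $(r_H,\infty)$, with $r_H$ the largest zero of $h$. In each case the tortoise coordinate, $dr_*=dr/h$, covers the real line.

For $\gamma\le0$, the condition $G(r_H)\ge0$ forces $n(r_H)\le1$. By (7),

$$n\le1\quad\text{and}\quad X>9/4\qquad\text{throughout the exterior if }\gamma\le0.\tag{10}$$

### B. Remnant mass, temperature and heat capacity

For $a>0$, the condition $G(r_0)=0$ gives the remnant in parametric form:

$$\frac\gamma a=\frac{n-1}{(2-n)\,r}\bigg|_{r_0},\qquad M_0=\frac{a\,r}{2(2-n)P}\bigg|_{r_0},\qquad r_0\in(r_-,r_+).$$

The temperature is $T_H=G/(4\pi F)$, evaluated at $r_H$. Since $G'(r_0)>0$, both $T_H$ and $M$ increase with $r_H$ just above $r_0$. The heat capacity near the remnant is thus positive for every coupling. It cannot distinguish the entries of Table I.

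## IV. Gravitational perturbations

We call a black hole *stable* if the conserved energy of its perturbations is nonnegative in every multipole.

A *growing mode* is a solution proportional to $e^{-i\omega t}$, with $\operatorname{Im}\omega>0$, that is not pure gauge and for which each term of the quadratic Lagrangian is integrable over the exterior. Integrability selects the decaying solution at both ends, as the quasinormal boundary conditions do in the upper half plane. We call a black hole *unstable* if it has a growing mode, or the still faster short-wavelength growth of Sec. IV D.

A minimally coupled test scalar of any mass has nonnegative energy on every one of these backgrounds. Like the heat capacity, it cannot detect the instabilities found below.

### A. Quadratic action

Spherical perturbations only add a constant multiple of $1/r$ to $h$, by the first of Eqs. (3) and Birkhoff's argument. For $\ell\ge1$, put

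$$L=\ell(\ell+1),\qquad s_0=\tfrac12(L-2),\qquad s=s_0+s_1+s_2 .$$

Let $Y$ be a real harmonic with angular mean $\langle Y^2\rangle=1$, and let $Y_{AB}$ be its trace-free Hessian. Let $S_A$ be $D_AY$ rotated by a right angle, and $S_{AB}=D_{(A}S_{B)}$. The two vectors have mean square $L$, and the two tensors have mean square $Ls_0$. Sums over $j$ run over $0,1,2$, and sums over $i$ run over $1,2$. For $\ell=1$ the fields with $j=0$ are absent.

We use the ADM Lagrangian $N\sqrt{g_3}\,(K_{kl}K^{kl}-K^2+R_3-2\varrho_1-2\varrho_2)$, with spatial metric

$$dl^2=B^2dr^2+r^2\hat q_{AB}(d\vartheta^A+\beta^Adr)(d\vartheta^B+\beta^Bdr),\qquad \det\hat q=\det q .$$

The spheres of constant $r$ have mean curvature $H=(2/r-D_A\beta^A)/B$, shear $\Sigma_{AB}$, Ricci scalar $R_2$ and Laplacian $\Delta$. As in Geroch's positive energy argument [17], we write

$$R_3=R_2-\frac2B(\partial_r-\beta^A\partial_A)H-\frac32H^2-\Sigma_{AB}\Sigma^{AB}-\frac{2\Delta B}B .\tag{11}$$

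The mean of $r^2R_2$ is fixed by the Gauss–Bonnet theorem.

The matter terms $-2r^2\varrho_i$ change in three ways.

- **Motion and bending.** These contribute $s_ir^2(|\mathcal D_t\phi_i|^2/h-h|\mathcal D_r\phi_i|^2)$. Here $\mathcal D_t$ and $\mathcal D_r$ are derivatives orthogonal to the spheres. We have used $\partial\varrho_i/\partial(\lambda_1^2)=s_i/2$.
- **Compression.** A tangential change $\delta\sigma/\sigma=-Lx_iY$ contributes $2Ls_ix_iY$ at first order. Its second-order mean is $\frac12L^2rs_i'x_i^2$. This follows from $d^2\varrho_i/d\sigma^2=-r^3s_i'/2$, because the mean of the tangential $\sigma$ is fixed by the degree of the map.
- **Shear.** If $\lambda_{1,2}=\sqrt\sigma\,e^{\pm\eta}$, then (1) contributes $2\gamma r\eta^2$. This is $\gamma r$ times the square of the trace-free strain. The source contributes nothing.

Below, $\mathcal L$ is the angular mean of the second-order Lagrangian, divided by $L$.

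**Axial sector.** Take $N=1/B=\sqrt h$, angular shift $A_tS^A$, $\beta^A=A_rS^A$ and $\hat q=\exp(2y_0S_{AB})$. Let $\phi_i$ be the area-preserving flow of $y_iS^A$. Put $E=\dot A_r-A_t'$ and $v_j=dy_j-A$.

The mean curvature is unchanged. The quantities $K_{rA}$, the trace-free part of $K_{AB}$, and $\Sigma_{AB}$ are respectively $r^2ES_A/2\sqrt h$, $\ r^2v_{0t}S_{AB}/\sqrt h$ and $r^2\sqrt h\,v_{0r}S_{AB}$. Hence

$$\mathcal L_{\rm ax}=\tfrac12r^4E^2+r^2\sum_js_j\Big(\frac{v_{jt}^2}h-h\,v_{jr}^2\Big)+\gamma rs_0(y_1-y_0)^2 .\tag{12}$$

**Polar sector.** We need this sector only when $s_1\ge0$ in the exterior. Define

$$\Lambda=L-2h+rh'.$$

We have $\Lambda(r_H)\ge L$, and (3) gives $(r\Lambda)'=2s\ge0$. So $\Lambda>0$.

A displacement $(\tau Y,\zeta Y,eD^AY)$ of $(t,r,\vartheta^A)$ has the following effects:

- $H$ changes by $\Lambda\zeta Y/(r^2\sqrt h)$;
- the logarithm of the area element changes by $(2\zeta/r-Le)Y$;
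- $g_{tA}$ changes by $(r^2\dot e-h\tau)D_AY$.

We set all three perturbations to zero. This fixes the gauge completely and algebraically, so no field equation is lost by imposing it in the action [18]. The remaining fields are

$$N=\sqrt h\,(1+\chi Y),\quad N^r=uY,\quad \beta^A=\beta D^AY,\quad B=\frac{1+\nu Y}{\sqrt h},\quad \hat q=e^{2x_0Y_{AB}},\quad \delta\phi_i^A=x_iD^AY,$$

with $\nu=Lr\beta/2$. This relation makes $H=2\sqrt h/r$ exactly.

Let $J=\sum_js_jx_j$. Using $\delta(r^2R_2)=2Ls_0x_0Y$ and $r^2\sqrt h\,H'=rh'-2h$ in (11), we find

$$r^2\,\delta(R_3-2\varrho_1-2\varrho_2)=2(LJ+\Lambda\nu)Y .$$

The lapse perturbation $\chi$ multiplies this expression. The Hamiltonian constraint is therefore algebraic:

$$\nu=-\frac{LJ}\Lambda,\qquad \beta=-\frac{2J}{r\Lambda}.\tag{13}$$

The extrinsic curvature is given by

$$\sqrt h\,K^r{}_r=\Big(\dot\nu-u'+\frac{h'u}{2h}\Big)Y,\qquad \sqrt h\,K^A{}_A=-\frac{2u}rY,\qquad \sqrt h\,K_{rA}=\frac12\Big(r^2\dot\beta-\frac uh\Big)D_AY,$$

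and the trace-free part of $K_{AB}$ is $r^2\dot x_0Y_{AB}/\sqrt h$. Together with the motion of the matter, this contributes

$$\frac{r^2}h\sum_js_j\dot x_j^2+\frac12\Big(r^2\dot\beta-\frac uh\Big)^2+\frac{4ru\dot\nu}{Lh}-\frac2L\Big(\frac{ru^2}h\Big)'$$

to $\mathcal L$. The two middle terms combine into $\frac12(r^2\dot\beta+u/h)^2$. So $u$ is auxiliary and removes them.

It remains to average $r^2(1+\nu Y)(R_3-2\varrho_1-2\varrho_2)$. The terms in (11) containing $H$ have no second-order part, and the term in $\Delta B$ averages to zero. The shear is $\Sigma_{AB}=r^2\sqrt h\,(x_0'-\beta)Y_{AB}$. The products of $\nu Y$ with $\delta R_2$ and $\delta\varrho_i$ contribute $2\nu J$. Inserting (13), we obtain

$$\mathcal L_{\rm pol}=r^2\sum_js_j\Big[\frac{\dot x_j^2}h-h\Big(x_j'+\frac{2J}{r\Lambda}\Big)^2\Big]-W,\tag{14}$$

$$W=\frac{2LJ^2}\Lambda-\frac L2\,r\sum_is_i'x_i^2-\gamma rs_0(x_1-x_0)^2 .$$

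With $z=-\gamma r$ and Eq. (5), this becomes

$$W=\frac{2LJ^2}\Lambda+Ls_2(X-2)x_2^2-zx_1^2-2zs_0x_0x_1+zs_0x_0^2 .\tag{15}$$

As a check, take the Schwarzschild metric and put $Z=rx_0$. The potential energy density in (14) is then

$$s_0\Big[h\Big(Z'+\frac{\Lambda'}\Lambda Z\Big)^2+\frac{L(L-2)}{r^2\Lambda}Z^2\Big].$$

Integration by parts gives the Zerilli potential. This positive form is the one found by Ishibashi and Kodama [19].

### B. Stable black holes

Suppose $\gamma\le0$ and $s_1(r_H)\ge0$. Then $s_1\ge0$ throughout the exterior, and the axial energy density

$$\tfrac12r^4E^2+r^2\sum_js_j\Big(\frac{v_{jt}^2}h+hv_{jr}^2\Big)-\gamma rs_0(y_1-y_0)^2$$

is nonnegative.

The flux $2r^2h\sum_js_jv_{jt}v_{jr}$ is bounded by $h$ times this density. Multiply the conservation law by a cutoff in $r_*$ and let its width tend to infinity. This shows that any finite total energy is constant. A growing mode must then have zero energy, so it is pure gauge. The same argument applies to (14) whenever $W\ge0$.

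**The case $\gamma=0$, $\varepsilon\le0$.** By (10) and (15), $W\ge0$. Every such black hole is stable in both sectors.

**The case $\gamma<0$, $\varepsilon\le-1/2$.** In the exterior, $s_1\ge z+\frac12$ and $2MF=a-z-h\le\frac12-z$. With (10), these give

$$rh'=-z+2MF(1-n)\le\tfrac12-2z,\qquad \frac{s_2}{X-2}\le9\big(\tfrac12-z\big).$$

It follows that

$$D\equiv\frac1L\Big(\frac\Lambda2+\frac{s_2}{X-2}\Big)\le\frac12+\frac1L\Big(\frac{19}4-10z\Big).\tag{16}$$

Let $y=J-s_2x_2=s_0x_0+s_1x_1$. By the Cauchy–Schwarz inequality, the first two terms of (15) sum to at least $y^2/D$.

For $\ell\ge2$ we have $D<2$. Dropping the last term of (15),

$$W\ge\frac{y^2}D-2zyx_1+z(2s_1-1)x_1^2\ge z(2s_1-1-zD)\,x_1^2\ge0 .\tag{17}$$

For $\ell=1$ we have $y=s_1x_1$, so $W\ge(s_1^2-zD)x_1^2/D$. Here

$$s_1^2-zD\ge\big(z+\tfrac12\big)^2-z\big(\tfrac{23}8-5z\big)=6z^2-\tfrac{15}8z+\tfrac14>0 .\tag{18}$$

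These black holes are also stable in both sectors.

**A general criterion.** Suppose $\gamma<0$ and $s_1(r_H)>0$. In the variables $Z_j=r\sqrt{s_j}\,x_j$, Eq. (14) gives $-\ddot Z=(-\partial_{r_*}^2+hV)Z$. The matrix $V$ is symmetric and bounded on $[r_H,r_c]$. Since $h$ vanishes at both ends, the essential spectrum is $[0,\infty)$. A growing mode therefore exists exactly when this operator is not nonnegative. Thus the black hole is stable if and only if

$$U_\ell\equiv\int_{r_H}^{r_c}\Big[r^2h\sum_js_j\Big(x_j'+\frac{2J}{r\Lambda}\Big)^2+W\Big]dr\ \ge0\tag{19}$$

for all $\ell\ge1$ and all compactly supported $x_j$.

### C. The growing dipole mode

Let $\Phi=r^4E/2$, and write

$${*d\Phi}=h\Phi'\,dt+\frac{\dot\Phi}h\,dr,\qquad \nabla\!\cdot v=-\frac{\dot v_t}h+(hv_r)' .$$

Dual variables of this kind were used for planar branes in [15]. The field equations of (12) are

$$r^2\sum_js_jv_j={*d\Phi},\qquad \nabla\!\cdot(s_jr^2v_j)=(\delta_{j0}-\delta_{j1})\,\gamma rs_0(y_1-y_0).\tag{20}$$

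For $\ell=1$, they give $s_ir^2v_i={*d\Phi_i}$ with $\Phi=\Phi_1+\Phi_2$. Since $dv_i=-dA$,

$$\nabla\!\cdot\Big(\frac{\nabla\Phi_i}{s_ir^2}\Big)=\frac{2(\Phi_1+\Phi_2)}{r^4},\qquad i=1,2.\tag{21}$$

Conversely, a solution of (21) gives a solution of (20): take $y_1=0$, $A=-v_1$ and $dy_2=v_2-v_1$.

Assume now that $\gamma\ge0$ and $\varepsilon+\gamma r_H>0$. Then $s_1<0$ throughout the exterior, so the Stückelberg field is a ghost. The source has the opposite kinetic sign, and we must show that it cannot prevent growth.

Look for a solution proportional to $e^{\Gamma t}$ with $\Gamma>0$. Put $w_i=|s_i|r^2$ and

$$Q_i(f)=\int\frac{(\partial_{r_*}f)^2+\Gamma^2f^2}{w_i}\,dr_*,\qquad p(f)=\int\frac{2f^2}{r^4}\,dr .$$

Each $Q_i$ is defined on the completion of the compactly supported functions. It dominates a multiple of $p$, because $hw_i/r^4$ is bounded. Equations (21) say that $Q_1(\Phi_1)-p(\Phi_1+\Phi_2)-Q_2(\Phi_2)$ is stationary. We eliminate $\Phi_2$ by defining

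$$p_\Gamma(f)=\min_g\,[\,p(f+g)+Q_2(g)\,],\qquad 0\le p_\Gamma\le p .$$

It suffices to find $\Gamma$ for which $Q_1-p_\Gamma$ has a zero mode.

In the variable $Z=f/\sqrt{w_1}$, this form belongs to the self-adjoint operator

$$\mathcal H_\Gamma=-\partial_{r_*}^2+V_1+\Gamma^2+\Pi_\Gamma,\qquad V_1=\sqrt{w_1}\,\partial_{r_*}^2\frac1{\sqrt{w_1}}-\frac{2hw_1}{r^4},$$

where $\Pi_\Gamma\ge0$ is the bounded operator representing $p-p_\Gamma$. The potential $V_1$ is bounded. It tends to $0$ at the horizon and to $\gamma^2/4$ at infinity. So the essential spectrum lies in $[\Gamma^2,\infty)$.

For $\Gamma'>\Gamma$ we have $p_\Gamma\le p_{\Gamma'}\le(\Gamma'/\Gamma)^2p_\Gamma$. Hence the bottom of the spectrum is continuous in $\Gamma$. It is positive for large $\Gamma$. We now show that it is negative for small $\Gamma$.

Fix $r_1>r_H$. Take $f=1$ for $r\ge r_1$, and $f=e^{\Gamma[r_*-r_*(r_1)]}$ for $r<r_1$. Since $w_1$ increases with $r$,

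$$Q_1(f)\le\frac\Gamma{w_1(r_H)}+\Gamma^2I_1,\qquad I_1=\int_{r_1}^\infty\frac{dr}{hw_1}<\infty .$$

The Gaussian decay of the source makes $I_2=\int_{r_1}^\infty(w_2/h)\,dr$ finite. If $b=\sup_{r\ge r_1}|g|$, the Cauchy–Schwarz inequality gives $b^2\le I_2Q_2(g)$. Therefore

$$p_\Gamma(f)\ge\min_{b\ge0}\Big[\frac{2\max(1-b,0)^2}{3r_1^3}+\frac{b^2}{I_2}\Big]=\frac1{I_2+\frac32r_1^3}.$$

Thus $Q_1(f)<p_\Gamma(f)$ whenever $\Gamma<\Gamma_*$, where $\Gamma_*$ is the positive root of

$$\frac{\Gamma_*}{r_H^2(\varepsilon+\gamma r_H)}+\Gamma_*^2I_1=\frac1{I_2+\frac32r_1^3}.\tag{22}$$

By continuity, the bottom of the spectrum is zero at some $\Gamma\ge\Gamma_*$. It lies below the essential spectrum, so it is an eigenvalue. The eigenfunction and its minimizer $g$ solve (21). The invariant $v_1$ is nonzero, so this is a growing mode.

The proof does not use $h'(r_H)>0$, so it includes the remnant. It also holds, with $p_\Gamma=p$, if the source is assumed to carry no axial perturbation.

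Since $\Phi$ is proportional to the angular momentum enclosed at radius $r$, the mode is a spontaneous spin-up. For weak couplings and $r_H\gg\sqrt\theta$, the lower bound (22) approaches $2(\varepsilon+\gamma r_H)/3r_H$ when $r_1$ is taken close to $r_H$.

### D. The eikonal limit

Two further instabilities appear at large $\ell$.

**Axial modes with $\gamma s_1(r_H)>0$.** Choose a compact exterior interval on which $\gamma s_1>0$. Take $\ell$ so large that $s>0$ there, and set $y_0=0$. The first of Eqs. (20) gives

$$A=\frac1s\Big(\sum_is_i\,dy_i-\frac{*d\Phi}{r^2}\Big),$$

and the equation with $j=0$ gives $\nabla\!\cdot(r^2A)=-\gamma ry_1$. The curl of $A$ and the equations with $j=1,2$ then become

$$\begin{aligned}
\nabla\!\cdot\Big(\frac{\nabla\Phi}{sr^2}\Big)-\frac{2\Phi}{r^4}&=\sum_i\Big(\frac{s_i}s\Big)'\dot y_i,\\
\nabla\!\cdot(s_ir^2\nabla y_i)+\gamma r(s_i+\delta_{i1}s_0)\,y_1&=r^2hs_i'A_r .
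\end{aligned}\tag{23}$$

Conversely, (23) and $\nabla\!\cdot{*d\Phi}=0$ imply $s\,[\nabla\!\cdot(r^2A)+\gamma ry_1]=0$. So (23) is equivalent to (20).

For $\Psi=(\Phi,y_1,y_2)$, the system has the form

$$(\partial_t^2-\partial_{r_*}^2+L\,\mathsf D)\Psi=\mathsf R,\qquad \mathsf D=\operatorname{diag}\Big(\frac h{r^2},\,-\frac{\gamma h}{2rs_1},\,0\Big).$$

Here $\mathsf R$ is linear in $\Psi$ and its first derivatives, with coefficients bounded uniformly in $\ell$. The middle entry of $\mathsf D$ is negative. Call its value $-\kappa^2$ at an interior point $\bar r$. We apply the classical method of frozen coefficients [20].

Rescale $T=\sqrt L\,t$ and $\rho_*=\sqrt L\,[r_*-r_*(\bar r)]$. Take $y_1$ initially to be a fixed positive bump supported in $|\rho_*|\le1$, with all other data zero. For $T\le L^{1/6}$ the solution is supported in $|\rho_*|\le1+T$, which stays inside the chosen interval. On this support the system differs from the one with $\mathsf D=\mathsf D(\bar r)$ and $\mathsf R=0$ by an operator of norm $O(L^{-1/3})$ on $H^1\times L^2$.

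By Fourier transformation, the frozen propagator has norm $O(e^{\kappa T})$. Duhamel's formula and Gronwall's inequality then show that the two solutions differ by $O(L^{-1/6}e^{\kappa T})$.

For the frozen solution, $\int y_1\,d\rho_*$ grows as $\cosh\kappa T$. Its $L^2$ norm at $T=L^{1/6}$ is therefore at least a constant times $L^{-1/12}e^{\kappa T}$, which dominates the error. The true solution thus satisfies

$$\|y_1\|\ge\text{const}\cdot L^{-1/12}\exp(\kappa L^{1/6})\qquad\text{at }t=L^{-1/3}.\tag{24}$$

Every Sobolev norm of the initial data grows only as a power of $L$. Hence arbitrarily small smooth data become arbitrarily large in an arbitrarily short time.

Combining this with Secs. IV B and IV C, and excluding the tuned case, we obtain a complete axial criterion:

$$\text{the axial sector is stable}\iff \gamma\le0\ \text{ and }\ \varepsilon+\gamma r_H\le0 .\tag{25}$$

**Polar modes with $\gamma<0$.** By (25), we may assume $s_1(r_H)>0$. We show that (19) fails for $\varepsilon\ge-1/25$.

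Choose units in which $\gamma=-1$, so that $z=r$ and $s_1=r-\varepsilon$. For a compactly supported function $\xi$, take

$$x_1=\xi,\qquad x_2=0,\qquad s_0x_0=\big(\tfrac12r-s_1\big)\xi .$$

Then $J=r\xi/2$. As $\ell\to\infty$, Eq. (15) gives

$$U_\ell\to U_\infty=\int_{r_H}^{r_c}\Big[s_1r^2h\,\xi'^2-r\big(1+2\varepsilon-\tfrac32r\big)\xi^2\Big]dr .\tag{26}$$

Any $\xi$ that is smooth on $[r_H,r_c]$ may be used in (26), because a slow cutoff in $r_*$ changes $U_\infty$ arbitrarily little.

Let $\mu=MP$, so that $2\mu=r(a-r-h)$. Then

$$r\big(1+2\varepsilon-\tfrac32r\big)=\tfrac12(r^2h)'+(r\mu)'+\varepsilon r .$$

Taking $\xi=s_1^{-1/2}$ and integrating by parts gives

$$-U_\infty=\int_{r_H}^{r_c}\Big[\frac{r^2h}{4s_1}+(r\mu)'+\varepsilon r\Big]\frac{dr}{s_1}.\tag{27}$$

This is positive if $\varepsilon\ge0$.

Now let $-1/25\le\varepsilon<0$. Since $r<s_1$, we have $(r\mu)'\ge\mu\ge r^2(a-r-h)/4s_1$. Therefore

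$$-U_\infty\ge\int_{r_H}^{r_c}\mathcal B\,dr,\qquad \mathcal B=\frac r{s_1}\Big[\frac{r(a-r)}{4s_1}-|\varepsilon|\Big].$$

We need two facts about the horizons.

- The identity $r(a-r)=2\mu$ holds at both, and $\mu$ increases. Hence $r_H+r_c<a$.
- Equation (8), with $G(r_c)<0$ and $n(r_c)<1/2$, gives $r_c>a/3\ge0.32$.

The sign of $\mathcal B$ is that of the concave function $r(a-4|\varepsilon|-r)-4\varepsilon^2$. At $r=0.01$ and at $r=a-0.17$, this function is at least $0.0079-0.0064>0$. So $\mathcal B>0$ between these two points. If the exterior lies in that interval, then $U_\infty<0$.

Otherwise $r_H<0.17$, and the exterior contains $[0.2,0.32]$. On that interval $r/s_1\ge5/6$ and $a-r\ge0.64$, so $\mathcal B>0.075$. It contributes more than $0.009$ to the integral. The set where $\mathcal B<0$ has length at most $0.18$, and $\mathcal B\ge-0.04$ on it. It subtracts at most $0.0072$. Again $U_\infty<0$.

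By (19), there is a growing polar mode for every sufficiently large $\ell$. This completes the proof of Table I.

## V. Concluding remarks

We have examined the noncommutative black hole of dRGT-like massive gravity under its own gravitational perturbations. The horizon structure found from examples in [7] holds for all nonnegative couplings, and the remnant mass follows from one parametric formula.

The stability conclusion of [7], however, is reversed for the couplings used there. With $c_1,c_2>0$, every black hole has a growing dipole mode, and (22) bounds its growth rate from below. The unbounded growth of the shadow radius with observer distance requires $\gamma>0$, so it too belongs to unstable solutions.

Stable remnants do exist. For $|m^2C^2c_2|\le1/25$, the black hole is stable if and only if $c_1=0$ and $c_2\le0$, apart from the tuned case that we excluded. The same proof establishes stability of the original black hole of [6] in both parity sectors, with its source treated dynamically. A second stable family occurs for $c_1<0$ and $-1<m^2C^2c_2\le-1/2$. All the stability and instability proofs also apply with $P=1$ and $s_2=0$. Table I therefore covers the commutative black hole of this model, without a cosmological constant.

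Some questions remain open. For $\gamma<0$ and $-1/2<\varepsilon<-1/25$, we have proved axial stability and reduced polar stability to the exact condition (19), but we have not evaluated that condition. The constants $1/2$ and $1/25$ are not claimed to be optimal.

Our stability statements are linear and concern the exterior. They also use the string fluid model (2), whose squared transverse sound speed is $dp_t/d\rho=X-2$. This exceeds one in the Gaussian tail $X>3$. It is negative for $X<2$, a region that (10) places behind the horizon of every stable solution. The interior and the nonlinear evolution require separate study.

## References

1. C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. **106**, 231101 (2011).
2. D. Vegh, arXiv:1301.0537.
3. R.-G. Cai, Y.-P. Hu, Q.-Y. Pan and Y.-L. Zhang, Phys. Rev. D **91**, 024032 (2015).
4. S. G. Ghosh, L. Tannukij and P. Wongjun, Eur. Phys. J. C **76**, 119 (2016).
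5. B. Eslam Panah, S. H. Hendi and Y. C. Ong, arXiv:1808.07829.
6. P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B **632**, 547 (2006).
7. P. Bhar, D. J. Gogoi and S. Ponglertsakul, arXiv:2404.10627.
8. P. Burikham, S. Ponglertsakul and L. Tannukij, arXiv:1709.02716.
9. P. Wongjun, C.-H. Chen and R. Nakarachinda, arXiv:1910.05908.
10. W.-H. Bian and Z.-F. Cui, arXiv:2604.02066.
11. K. Das, S. Pramanik and S. Ghosh, arXiv:1807.08517; *Even parity potential for spacetimes with Gaussian matter source and its associated QNM spectra*, arXiv:1904.07703.
12. *Quasi-Normal Modes of Regular Black Holes with a de Sitter Core: Axial Perturbations and Extremal Limit*, arXiv:2612.06419.
13. E. Babichev and A. Fabbri, arXiv:1304.5992; H. Kodama and I. Arraut, arXiv:1312.0370; D.-J. Wu, arXiv:2607.17046.
14. R. A. Davison, arXiv:1306.5792.
15. L. Alberte and A. Khmelnitsky, arXiv:1411.3027.
16. P. S. Letelier, Phys. Rev. D **20**, 1294 (1979); Nuovo Cimento B **63**, 519 (1981).
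17. R. Geroch, Ann. N.Y. Acad. Sci. **224**, 108 (1973).
18. H. Motohashi, T. Suyama and K. Takahashi, Phys. Rev. D **94**, 124021 (2016).
19. A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110**, 901 (2003).
20. P. D. Lax, Duke Math. J. **24**, 627 (1957).
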